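\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\a{\mathbf a}
\def\db{\bar\partial}
\def\res{\,\llcorner\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cur}[1]{[\![#1]\!]}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\centerline{\Large\textbf{Unions of planes that minimize area modulo $p$}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

We determine, for every integer $p\ge2$ and up to linear isomorphism, all the sums of 2-dimensional planes in $\R^4$ that are area minimizing modulo $p$. These cones describe the points where sheets of a minimizing surface cross without forming a junction curve. The case $p=2$ is a theorem of Morgan from 1982.

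The planes must be complex lines for some complex structure. If $k$ is their total multiplicity and $m_2$ is the second largest multiplicity, the only further condition is $k-m_2\le p/2$. In particular, the largest number of planes of multiplicity one that can cross at a point is $\lfloor p/2\rfloor+1$. For $p\le5$ we give the corresponding classification in every codimension.

We also prove, for all $p$ and $N$, that the largest density of a minimizing sum of planes in $\R^N$ is $\lfloor N/2\rfloor\lfloor p/2\rfloor$. Another consequence of the method is that the Fermat curve of degree $k\ge 2$ in $\C^2$ minimizes area modulo $p$ if and only if $p\ge2k-2$.

\section{Introduction}

The subject of this article is the following question: in which ways can the sheets of a 2-dimensional surface that minimizes area modulo $p$ cross each other at a point?

Currents modulo $p$ give a version of Plateau's problem in which $p$ sheets may end on a common curve. For $p=2$ they are unoriented surfaces, and for $p=3$ they display the triple junctions of soap films. The early regularity results of Taylor \cite{Ta} and White \cite{Wh} concern $p=3$ and $p=4$ in codimension one. There is now a theory for all moduli and codimensions, see \cite{DHMS, DMS, SSS}. It estimates the size of the singular set, and gives finer information near junctions and near branch points. It does not say which tangent cones occur at the other singular points.

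A 2-dimensional tangent cone that contains no junction ray is a sum of oriented planes through the origin, with multiplicities. We call it a planar cone. For integral currents these are the only tangent cones, and Morgan \cite{M1} proved that a planar cone is minimizing exactly when its planes are complex lines for an orthogonal complex structure. Thus any number of sheets can cross. In the same paper he treated $p=2$, where the answer is very different: the planes have to be mutually orthogonal.

For $p\ge3$ one expects something in between. Morgan \cite{M2} showed that complex algebraic varieties of degree $k$, and hence sums of $k$ complex lines, are minimizing modulo $p$ when $p\ge2k$. Liu \cite{Liu} recently classified the minimizing pairs of planes for $p\ge4$. To our knowledge, the planar cones of density larger than $p/2$ have not been classified for any $p\ge3$, even in $\R^4$ and up to linear isomorphism.

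The main point is to find the right competitors. The usual one pinches the planes together along a small disk, as in Lawlor's work on size minimization \cite{La}. It gives an inequality on the angles (Proposition \ref{neck}), which is far from sufficient. For instance, $p$ evenly distributed complex lines in $\C^2$ satisfy it, whereas we shall see that only about half as many lines are allowed.

Our competitors live on several scales. In dimension two, a bounded displacement of the ends of a surface costs arbitrarily little area. So if a sum of complex lines is minimizing, then so is every algebraic curve whose asymptotes are parallel to these lines. Such a curve can have a singular point where almost all its sheets are tangent to one line, even when the original lines are far apart. If there are more than $p/2$ of these sheets, we save area there.

Here are the results. We write $q=\lfloor p/2\rfloor$.

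\smallskip

--A planar cone in $\R^4$, with multiplicities $m_1\ge m_2\ge\cdots$ of sum $k$, is minimizing modulo $p$ for some Euclidean metric if and only if it is a sum of complex lines for some complex structure, and $k-m_2\le q$ (Theorem \ref{R4}).

--For $p\le5$ the same question is answered in every codimension (Theorem \ref{small}).

--A planar cone in $\R^N$ that is minimizing modulo $p$ has density at most $\lfloor N/2\rfloor q$. This is sharp for all $N\ge2$ and $p\ge2$, and for even $p$ the extremal cone is unique up to isometry (Theorem \ref{density}).

--A plane algebraic curve of degree $k\ge2$ with $k$ distinct points at infinity is never minimizing modulo $p$ for $p\le2k-3$. For $p=2k-2$ and $p=2k-1$ the answer depends on the metric (Theorem \ref{curves}). So Morgan's condition $p\ge 2k$ is the best one that holds for all such curves.

\begin{rem}
$1^\circ$ The classification is up to linear isomorphism. We do not determine in general the exact set of metrics for which a given cone of the list is minimizing. For odd $p$ this set has nonempty interior among Hermitian metrics (Corollary \ref{exists}). For even $p$ we determine it in an extremal case (Corollary \ref{orth}).

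$2^\circ$ When $p\ge6$ and the planes span more than four dimensions, we obtain a sufficient condition, necessary conditions and the sharp density bound, but not a full list. Cones with junction rays are not considered here.
\end{rem}

The article is organized as follows.

Section 2 contains the definitions and a few standard facts. In Section 3 we prove minimality by means of projections. In Section 4 we compare a cone with the surfaces asymptotic to it. From this we derive in Section 5 an algebraic rule that produces new minimizing cones from a given one. The classification theorems are proved in Section 6. Section 7 deals with angles, the density bound, and algebraic curves.

\section{Definitions and preliminaries}

\noindent\textbf{Notation}

$p\ge2$ is a fixed integer, not necessarily prime, and $q=\lfloor p/2\rfloor$;

$V$ is a finite dimensional Euclidean space, and $B_r$ is the open ball of radius $r$ centered at the origin;

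unless otherwise stated, currents are 2-dimensional and locally rectifiable, with integer multiplicities;

$\|T\|$ is the mass measure of the current $T$, $\vec T$ is its orienting unit 2-vector, and $T\res A$ is its restriction to $A$;

$\cur M$ is the current of integration over the oriented surface $M$. Complex curves always carry their complex orientation;

$t^-=\max\{-t,0\}$ for $t\in\R$.

\subsection{Minimizing modulo $p$}

A \emph{cycle} is a current $T$ with $\partial T=0$. A \emph{$p$-perturbation} is a compactly supported current $Z$ with $\partial Z\equiv0$ modulo $p$, in the sense of \cite[4.2.26]{Fe}. The $p$-perturbations form a group. It contains the compactly supported cycles, and $p$ times any compactly supported current. Set
\[
\Delta(T,Z)=\|T+Z\|(B_r)-\|T\|(B_r),
\]
where $B_r$ is any ball containing the support of $Z$. Clearly
\be\label{cocycle}
\Delta(T,Z+Z')=\Delta(T,Z)+\Delta(T+Z,Z').
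\ee

\begin{defn}
A cycle $T$ is area minimizing modulo $p$, or $p$-minimizing for short, if $\Delta(T,Z)\ge0$ for every $p$-perturbation $Z$.
\end{defn}

This is the usual notion: $T$ is a representative modulo $p$, and its class locally minimizes mass.

\begin{defn}
A planar cone is a cycle $C=\sum_{i=1}^k\cur{L_i}$, where the $L_i$ are oriented 2-dimensional linear subspaces. A plane may be repeated, but may not occur with both orientations. The number $k$ is the density of $C$.
\end{defn}

\begin{lem}\label{basic}
$1^\circ$ If $T'$ and $T''$ are cycles with $\|T'+T''\|=\|T'\|+\|T''\|$, and $T'+T''$ is $p$-minimizing, then so is $T'$.

$2^\circ$ If $L$ is a plane, $m\ge1$, and $m\cur L$ is $p$-minimizing, then $m\le q$.

$3^\circ$ A cycle supported in a linear subspace $W\subset V$ is $p$-minimizing in $W$ if and only if it is $p$-minimizing in $V$.

$4^\circ$ If $p$-minimizing cycles $T_j$, with locally uniformly bounded masses, converge weakly to a cycle $T$, then $T$ is $p$-minimizing.
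\end{lem}

\begin{proof}
For $1^\circ$, we have $\Delta(T'+T'',Z)\le\Delta(T',Z)$. For $2^\circ$, take $Z=-p\cur D$ with $D$ a disk in $L$; this gives $|m-p|\ge m$. For $3^\circ$, use the orthogonal projection onto $W$, which does not increase mass.

For $4^\circ$, let $Z$ be a $p$-perturbation supported in $B_r$. Since weak convergence implies flat convergence (\cite[Theorem 31.2]{Si}), we can write $T_j-T=R_j+\partial W_j$, where $R_j$ and $W_j$ are integer rectifiable of dimensions 2 and 3, and their masses in $B_{2r}$ tend to 0. After passing to a subsequence, we choose $s\in(r,2r)$ such that the slices $S_j=\partial(W_j\res B_s)-(\partial W_j)\res B_s$ are rectifiable and their masses tend to 0. Then $Z_j=Z-\partial(W_j\res B_s)$ is a $p$-perturbation, and
\[
T_j+Z_j=(T+Z+R_j)\res B_s-S_j+T_j\res(V\setminus B_s).
\]
Hence $\|T_j\|(B_s)\le\|T+Z\|(B_s)+o(1)$. The lower semicontinuity of mass gives $\Delta(T,Z)\ge0$.
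\end{proof}

\subsection{Complex lines}

\begin{thm}[Morgan \cite{M1}]\label{morgan}
If a planar cone is area minimizing as an integral current, then its linear span carries an orthogonal complex structure for which all its planes are complex lines with their complex orientation.
\end{thm}

A $p$-minimizing cycle is minimizing as an integral current. So by Theorem \ref{morgan} and Lemma \ref{basic} $3^\circ$, it is enough to study sums of complex lines in a Hermitian space $V$. For a family $\a=(a_1,\dots,a_k)$ of nonzero vectors of $V$, repetitions allowed, we write
\[
L_i=\C a_i,\qquad C(\a)=\sum_{i=1}^k\cur{L_i}.
\]
We say that $\a$ is $p$-minimizing if $C(\a)$ is. By Lemma \ref{basic}, this property passes to subfamilies, and to limits in which no vector tends to 0.

\begin{defn}
The degree of a complex linear form $f$ on $V$, with respect to $\a$, is the number $d(f)$ of indices $i$ such that $f(a_i)\ne0$.
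\end{defn}

Let $\omega$ be the K\"ahler form of $V$. For a unit 2-vector $\xi=u\wedge v$, with $u,v$ orthonormal over $\R$, put $\xi'=\frac12(u-iv)$ and $\xi''=\frac12(u+iv)$. These are vectors of $V$, and
\be\label{wirt}
|\xi'|^2+|\xi''|^2=1,\qquad\omega(\xi)=|\xi'|^2-|\xi''|^2.
\ee
The signed Jacobian of a complex linear form $f:V\to\C$ on $\xi$ is
\be\label{jac}
J_f(\xi)={\rm Im}\big(\overline{f(u)}f(v)\big)=|f(\xi')|^2-|f(\xi'')|^2.
\ee

We define the \emph{excess} of a current $T$ by
\[
e(T)=\int\big(1-\omega(\vec T)\big)\,d\|T\|\in[0,\infty].
\]
It vanishes for holomorphic curves, and it is subadditive because mass is. Since $\omega$ is exact,
\be\label{stokes}
\Delta(T,Z)=e(T+Z)-e(T)
\ee
whenever $e(T)<\infty$ and $Z$ is a compactly supported cycle. Finally, for a proper Lipschitz map $X$ from a region $\Omega\subset\C$ to $V$, the area element is at most $|\partial X|^2+|\db X|^2$, while $X^*\omega$ has density $|\partial X|^2-|\db X|^2$. Therefore
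\be\label{dbar}
e(X_\#\cur\Omega)\le2\int_\Omega|\db X|^2.
\ee

\section{Minimality by projections}

In this section we bound the mass of a competitor from below by the masses of several of its projections. For finite coefficient groups this method goes back to Morgan \cite{M1, M2}. We use a form of it that also allows some projections of degree larger than $p/2$.

\begin{pro}\label{proj}
Let $f_1,\dots,f_l$ be complex linear forms on $V$, of degrees $d_j<p$ with respect to $\a$. Suppose that for all $x\in V$,
\be\label{frame}
\sum_j|f_j(x)|^2=|x|^2\quad\mbox{and}\quad\sum_j\frac{p-2d_j}{p-d_j}\,|f_j(x)|^2\ge0.
\ee
Then $\a$ is $p$-minimizing. The second condition is automatic when all $d_j\le q$.
\end{pro}

\begin{proof}
Set $c_j=p/(p-d_j)$. By \eqref{frame}, $\sum_jc_j|f_j(x)|^2\le2|x|^2$. By \eqref{jac}, $J_{f_j}(\xi)^-\le|f_j(\xi'')|^2$. Hence for every unit simple 2-vector $\xi$, \eqref{wirt} gives
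\be\label{point}
\sum_j\big(J_{f_j}(\xi)+c_jJ_{f_j}(\xi)^-\big)\le|\xi'|^2-|\xi''|^2+2|\xi''|^2=1.
\ee

Let $Z$ be a $p$-perturbation supported in $B_r$. Put $S_0=C(\a)\res B_r$ and $S=S_0+Z$. Write $(f_j)_\#S=N_j\cur\C$ and $(f_j)_\#S_0=N_j^0\cur\C$, with integer valued functions $N_j$ and $N_j^0$. Then $0\le N_j^0\le d_j<p$. The current $(f_j)_\#Z$ is top dimensional, has compact support, and has no boundary modulo $p$. By the constancy theorem modulo $p$, we have $N_j\equiv N^0_j$ modulo $p$ almost everywhere.

Where $N_j\ge0$, this congruence gives $N_j\ge N_j^0$. Where $N_j<0$, it gives $|N_j|\ge p-d_j$, and then
\[
N_j+c_jN_j^-=\frac{d_j}{p-d_j}|N_j|\ge d_j\ge N_j^0.
\]
So $N_j+c_jN_j^-\ge N_j^0$ almost everywhere. By the area formula,
\[
\int J_{f_j}(\vec S)\,d\|S\|=\int_\C N_j,\qquad\int J_{f_j}(\vec S)^-\,d\|S\|\ge\int_\C N_j^-.
\]
We integrate \eqref{point} and obtain
\[
\|S\|(V)\ge\sum_j\int_\C N_j^0=\int\omega(\vec S_0)\,d\|S_0\|=\|S_0\|(V).\qedhere
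\]
\end{proof}

\begin{cor}\label{exists}
Let $\a$ be a family of nonzero vectors in a complex vector space $V$. Suppose that
\be\label{star}
\mbox{the linear forms of degree at most $q$ span the dual of $V$.}
\ee
Then $\a$ is $p$-minimizing for some Hermitian metric. If $p$ is odd, it is $p$-minimizing for a nonempty open set of Hermitian metrics.
\end{cor}

\begin{proof}
Take a basis $f_1,\dots,f_n$ of forms of degree at most $q$. Proposition \ref{proj} applies to the metric $h_0=\sum_j|f_j|^2$.

Now let $p$ be odd. Every Hermitian metric $h$ close to $h_0$ can be written as
\[
h=\sum_js_j|f_j|^2+\sum_{j<l}t_{jl}|\theta_{jl}f_j+f_l|^2,
\]
where $|\theta_{jl}|=1$, the $t_{jl}\ge0$ are small, and the $s_j$ are close to 1. Indeed, let $t_{jl}\theta_{jl}$ be the coefficient of $f_j\bar f_l$ in $h$, and adjust the diagonal. The forms in the second sum have degree at most $2q<p$. The coefficient $(p-2d)/(p-d)$ is at least $1/p$ for $d\le q$, and at least $-p$ for $d<p$. So \eqref{frame} holds for the forms $\sqrt{s_j}f_j$ and $\sqrt{t_{jl}}(\theta_{jl}f_j+f_l)$ when $h$ is close enough to $h_0$.
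\end{proof}

We shall prove in Section 6 that \eqref{star} is also necessary when $\dim_\C V=2$, and when $p\le5$.

\section{Cycles asymptotic to a cone}

\begin{defn}\label{asym}
A cycle $T$ is asymptotic to $C(\a)$ if there are $\rho>0$ and bounded smooth maps $g_i:L_i\setminus B_\rho\to L_i^\perp$, with $\db g_i$ square integrable, such that
\[
T-\sum_{i=1}^k(\mathrm{id}+g_i)_\#\cur{L_i\setminus B_\rho}
\]
has compact support.
\end{defn}

Such a cycle has finite excess, by \eqref{dbar}. It is important that the $g_i$ need not tend to 0 at infinity. The next proposition rests on the classical logarithmic cutoff, and is special to dimension two.

\begin{pro}\label{cutoff}
Let $T$ be asymptotic to $C=C(\a)$.

$1^\circ$ If $C$ is $p$-minimizing, then $\Delta(T,Z)\ge-e(T)$ for every $p$-perturbation $Z$.

$2^\circ$ If $e(T)=0$, then $T$ is $p$-minimizing if and only if $C$ is.
\end{pro}

\begin{proof}
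Let $M$ be a bound for all the $|g_i|$. For large $R$, let $\chi_R(x)$ be equal to 1 for $|x|\le R$, to $2-\log|x|/\log R$ for $R\le|x|\le R^2$, and to 0 for $|x|\ge R^2$. On each $L_i$ we have $\int|\nabla\chi_R|^2=2\pi/\log R$. Hence, for $\psi=\chi_R$ and for $\psi=1-\chi_R$,
\be\label{eps}
2\sum_i\int_{L_i\setminus B_{R-M}}|\db(\psi g_i)|^2\le\epsilon_R:=4\sum_i\int_{L_i\setminus B_{R-M}}|\db g_i|^2+\frac{2\pi kM^2}{\log R},
\ee
and $\epsilon_R\to0$ as $R\to\infty$.

Let $T_R$ be obtained from $T$ by replacing the graph of each $g_i$ by that of $\chi_Rg_i$. It is a cycle, it agrees with $T$ in $B_R$, and $T_R-C$ has compact support. For large $R$, the part of $T_R$ outside $B_R$ is a sum of pieces of the new graphs, and these pieces lie over $L_i\setminus B_{R-M}$. So $e(T_R)\le e(T)+\epsilon_R$ by \eqref{dbar} and \eqref{eps}. If $C$ is $p$-minimizing and $Z$ is supported in $B_R$, then \eqref{cocycle} and \eqref{stokes} give
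\[
0\le\Delta(C,T_R-C+Z)=e(T_R)+\Delta(T_R,Z)\le e(T)+\epsilon_R+\Delta(T,Z).
\]
Letting $R\to\infty$ proves $1^\circ$, and one direction of $2^\circ$.

For the other direction, let $C_R$ be the sum of the graphs of the maps $(1-\chi_R)g_i$, extended by 0 to the whole of $L_i$. Then $C_R$ agrees with $C$ in $B_R$, the difference $C_R-T$ is a compactly supported cycle, and $e(C_R)\le\epsilon_R$. If $T$ is $p$-minimizing and $e(T)=0$, then for $Z$ supported in $B_R$,
\[
0\le\Delta(T,C_R-T+Z)=e(C_R)+\Delta(C,Z)\le\epsilon_R+\Delta(C,Z).
\]
Hence $C$ is $p$-minimizing.
\end{proof}

\section{The exchange rule}

We now apply Proposition \ref{cutoff} to rational curves, and blow them up at a singular point. The result is a purely algebraic operation on $p$-minimizing families.

\begin{pro}\label{exchange}
Let $\a$ be $p$-minimizing, let $I\subset\{1,\dots,k\}$, and let $\lambda_i,t_i\in\C$ for $i\in I$. Set
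\[
v_j=\sum_{i\in I}\lambda_it_i^j\,a_i,\qquad j\ge0,
\]
with the convention $0^0=1$. Suppose that the $v_j$ are not all zero, and let $v_{\mu-1}$ be the first nonzero one. Then the family obtained from $\a$ by replacing the vectors $a_i$, $i\in I$, with $\mu$ copies of $v_{\mu-1}$ is $p$-minimizing. In particular $\mu\le q$.
\end{pro}

\begin{proof}
We may delete from $\a$ the vectors $a_i$ with $i\in I$ and $\lambda_i=0$. So assume that no $\lambda_i$ vanishes.

Suppose first that the $t_i$ are distinct. Let $\Omega$ be the Riemann sphere minus the points $t_i$, and consider the proper holomorphic map
\[
X:\Omega\to V,\qquad X(t)=\sum_{i\in I}\frac{\lambda_ia_i}{t-t_i},\qquad X(\infty)=0.
\]
Then
\[
T=X_\#\cur\Omega+\sum_{i\notin I}\cur{L_i}
\]
is a cycle with $e(T)=0$. Near $t_i$, the component of $X$ along $L_i$ has a simple pole, so it maps a punctured neighborhood of $t_i$ biholomorphically onto the exterior of a disk in $L_i$. The component along $L_i^\perp$ is holomorphic and bounded there. Thus $T$ is asymptotic to $C(\a)$, and it is $p$-minimizing by Proposition \ref{cutoff}.

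The map $X$ has finitely many zeros. Near each of them it has the form $X=ws^m+O(s^{m+1})$ in a local coordinate $s$, with $w\ne0$ and $m\ge1$. When $T$ is dilated about the origin by factors tending to infinity, the dilates converge weakly, with locally bounded masses, to the tangent cone of $T$. This cone is the sum of the currents $m\cur{\C w}$ over the zeros of $X$, plus $\sum_{i\notin I}\cur{L_i}$. It is $p$-minimizing by Lemma \ref{basic} $4^\circ$. At the zero $t=\infty$ we take $s=1/t$, and find
\[
X=\sum_{j\ge0}v_js^{j+1}=v_{\mu-1}s^\mu+O(s^{\mu+1}).
\]
Discarding the contributions of the other zeros, we get the required family.

This also proves the case $\mu=1$ in general, because $v_0$ does not depend on the $t_i$. That is,
\be\label{merge}
\mbox{any subfamily can be replaced by one nonzero vector of its span.}
\ee

Now let the $t_i$ be arbitrary. For each value $t$ that they take, set $b_t=\sum_{i:\,t_i=t}\lambda_ia_i$. We replace the vectors $a_i$ with $t_i=t$ by $b_t$ if $b_t\ne0$, and delete them otherwise. By \eqref{merge} the new family is $p$-minimizing. Since $v_j=\sum_tt^jb_t$, the first case applies to it.

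The last assertion follows from Lemma \ref{basic} $1^\circ$ and $2^\circ$.
\end{proof}

\section{The classification}

\subsection{Cones in $\R^4$}

In $\C^2$ the relevant rational curves are the classical monoids, that is, curves of degree $d$ with a point of multiplicity $d-1$. Their asymptotic directions and their tangent at that point can be chosen independently.

\begin{lem}\label{monoid}
Let $\dim_\C V=2$, and let $a_1,\dots,a_d$, $d\ge2$, be pairwise independent members of a $p$-minimizing family. Let $\tau\in V$ lie on none of the lines $L_1,\dots,L_d$. Then the family stays $p$-minimizing when $a_1,\dots,a_d$ are replaced with $d-1$ copies of $\tau$.
\end{lem}

\begin{proof}
Complete $\tau$ to a basis $(\sigma,\tau)$. After rescaling the vectors, $a_i=\sigma+t_i\tau$, and the $t_i$ are distinct. Put $\lambda_i=\prod_{l\ne i}(t_i-t_l)^{-1}$. By Lagrange interpolation, $\sum_i\lambda_it_i^j$ equals 0 for $0\le j\le d-2$, and 1 for $j=d-1$. Since
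\[
v_j=\Big(\sum_i\lambda_it_i^j\Big)\sigma+\Big(\sum_i\lambda_it_i^{j+1}\Big)\tau,
\]
the first nonzero $v_j$ is $v_{d-2}=\tau$. We apply Proposition \ref{exchange} with $\mu=d-1$.
\end{proof}

In the rest of this subsection we write a planar cone as
\be\label{mult}
C=\sum_{i=1}^sm_i\cur{\ell_i},\qquad m_1\ge m_2\ge\dots\ge m_s\ge1,\qquad k=\sum_im_i,
\ee
where the planes $\ell_i$ are distinct. We set $m_i=0$ for $i>s$.

\begin{pro}\label{two}
Suppose that $\dim_\C V=2$, that the $\ell_i$ are complex lines, and that $s\ge2$. If $C$ is $p$-minimizing, then so is
\be\label{reduced}
(k-m_2)\cur{\ell_1}+(m_2-m_3)\cur{\ell_2}.
\ee
\end{pro}

\begin{proof}
Let $\tau$ lie on none of the $\ell_i$. We form $m_3$ disjoint subfamilies of the $k$ lines: the $j$-th one contains one copy of each $\ell_i$ with $m_i\ge j$. What is left over consists of $m_1-m_3$ copies of $\ell_1$ and $m_2-m_3$ copies of $\ell_2$. So the subfamilies contain $k-m_1-m_2+2m_3$ lines in all.

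We apply Lemma \ref{monoid} to each subfamily in turn, and lose one line each time. It follows that
\[
(k-m_1-m_2+m_3)\cur{\C\tau}+(m_1-m_3)\cur{\ell_1}+(m_2-m_3)\cur{\ell_2}
\]
is $p$-minimizing. Now let $\C\tau$ tend to $\ell_1$, and use Lemma \ref{basic} $4^\circ$.
\end{proof}

\begin{thm}\label{R4}
Let $p\ge2$, and let $C$ be a planar cone in $\R^4$, written as in \eqref{mult}. The following are equivalent:

$1^\circ$ $C$ is area minimizing modulo $p$ for some Euclidean metric;

$2^\circ$ there is a complex structure on $\R^4$ for which the $\ell_i$ are complex lines with their complex orientation, and $k-m_2\le p/2$.
\end{thm}

\begin{proof}
If $s=1$, the condition is $k\le q$. It is necessary by Lemma \ref{basic} $2^\circ$, and sufficient by Corollary \ref{exists}. So let $s\ge2$.

Assume $1^\circ$. Theorem \ref{morgan} gives a complex structure on the span of $C$. This span is $\R^4$, as it contains two distinct complex lines. By Proposition \ref{two} the cone \eqref{reduced} is $p$-minimizing, and hence $k-m_2\le q$ by Lemma \ref{basic}.

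Assume $2^\circ$. Let $f_1$ and $f_2$ be complex linear forms with kernels $\ell_1$ and $\ell_2$. They form a basis of the dual space, and their degrees are $k-m_1\le k-m_2\le q$. Corollary \ref{exists} gives $1^\circ$.
\end{proof}

Thus the positions of the complex lines play no role in the list. For example, $k\ge2$ distinct lines of multiplicity one occur exactly when $k\le q+1$, and then they occur with arbitrary cross ratios.

\subsection{Small moduli in arbitrary codimension}

A \emph{relation} of $\a$ is a vector $\lambda\in\C^k$ with $\sum_i\lambda_ia_i=0$. A \emph{circuit} is a minimal set of indices $\Gamma$ such that the vectors $a_i$, $i\in\Gamma$, are linearly dependent. Each circuit is the support of a relation, unique up to a factor, and these relations span all the others.

\begin{thm}\label{small}
Let $2\le p\le5$, and let $C$ be a planar cone that spans a real vector space $V$. Then $C$ is area minimizing modulo $p$ for some Euclidean metric if and only if $C=C(\a)$ for some complex structure on $V$, where

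$1^\circ$ for $p=2,3$, the family $\a$ is linearly independent over $\C$;

$2^\circ$ for $p=4,5$, the circuits of $\a$ are pairwise disjoint.
\end{thm}

\begin{proof}
Suppose that $C$ is $p$-minimizing. By Theorem \ref{morgan}, $C=C(\a)$ for a Hermitian structure on $V$.

Let $q=1$, and suppose that there is a relation $\lambda$ with, say, $\lambda_1\ne0$. In Proposition \ref{exchange} take $t_1=1$, and $t_i=0$ for $i\ne1$. Then $v_0=0$ and $v_1=\lambda_1a_1\ne0$. So $\mu=2>q$, which is impossible.

Let $q=2$, and suppose that two distinct circuits $\Gamma$ and $\Gamma'$ meet. Let $\alpha$ and $\alpha'$ be relations with supports $\Gamma$ and $\Gamma'$. Choose $c\ne0$ such that $\lambda=\alpha+c\alpha'$ has support $I=\Gamma\cup\Gamma'$, and set $t_i=\alpha_i/\lambda_i$ for $i\in I$. Then $v_0=v_1=0$. Since $\mu\ge3$ is impossible, Proposition \ref{exchange} forces all the $v_j$ to vanish. Hence $\sum_{i\in I}\lambda_iP(t_i)a_i=0$ for every polynomial $P$. Take $P$ with $P(0)=1$ that vanishes at all the nonzero $t_i$. We get a relation whose support is $\{i\in I:t_i=0\}=\Gamma'\setminus\Gamma$. This is a nonempty proper subset of the circuit $\Gamma'$, a contradiction.

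For the converse we check \eqref{star}. In case $1^\circ$, the basis dual to $\a$ consists of forms of degree 1. In case $2^\circ$, rescale the vectors so that $\sum_{i\in\Gamma}a_i=0$ for each circuit $\Gamma$. The map $f\mapsto(f(a_i))_i$ identifies the dual of $V$ with the space of vectors in $\C^k$ whose entries sum to zero on each circuit. Since the circuits are disjoint, this space is spanned by vectors with at most two nonzero entries.
\end{proof}

\section{Angles, densities and algebraic curves}

\subsection{A condition on the angles}

The competitor in the next proof is of the kind used by Lawlor \cite{La} for two planes. We denote by $\Pi_i$ the orthogonal projection onto $L_i$.

\begin{pro}\label{neck}
If $\a$ is $p$-minimizing, then for every unit vector $u\in V$ and every set $I$ of at most $p$ indices,
\be\label{angle}
\sum_{i\in I}|\Pi_iu|^2\le\frac p2.
\ee
\end{pro}

\begin{proof}
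After passing to a subfamily, we may assume that $I=\{1,\dots,k\}$ with $k\le p$, and that $u_i:=\Pi_iu\ne0$ for all $i$. Let $\Omega=\{\zeta\in\C:|\zeta|\ge1\}$ and $D=\{\zeta u:|\zeta|\le1\}$. Define
\[
X_i(\zeta)=\zeta u_i+\frac{u-u_i}{\bar\zeta}\quad(\zeta\in\Omega),\qquad T=k\cur D+\sum_i(X_i)_\#\cur\Omega.
\]
On the unit circle $X_i(\zeta)=\zeta u$, so $T$ is a cycle. It is asymptotic to $C(\a)$ because $u-u_i\perp L_i$. By \eqref{dbar},
\[
e(T)\le2\sum_i|u-u_i|^2\int_\Omega|\zeta|^{-4}=2\pi\sum_i(1-|u_i|^2).
\]

For $|\zeta|>1$ the point $X_i(\zeta)=\zeta u+(1/\bar\zeta-\zeta)(u-u_i)$ is not in $D$, since $u-u_i$ is either zero or independent of $u$. So $T$ has multiplicity $k$ on $D$, and $\Delta(T,-p\cur D)=\pi(p-2k)$. Proposition \ref{cutoff} $1^\circ$ gives $p-2k\ge-2k+2\sum_i|u_i|^2$, which is \eqref{angle}.
\end{proof}

In particular, for two complex lines $\ell$ and $\ell'$, taking $u\in\ell$ shows that
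\be\label{perp}
\mbox{if $p$ is even and $q\cur\ell+\cur{\ell'}$ is $p$-minimizing, then $\ell\perp\ell'$.}
\ee

\begin{cor}\label{orth}
Let $p$ be even, and let $C$ be a sum of complex lines in $\C^2$, written as in \eqref{mult}. Suppose that $k-m_2=p/2$ and $m_2>m_3$. Then $C$ is $p$-minimizing if and only if $\ell_1\perp\ell_2$.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{two} and \eqref{perp}. For sufficiency, apply Proposition \ref{proj} to two forms of norm 1 with kernels $\ell_1$ and $\ell_2$.
\end{proof}

\subsection{The largest density}

\begin{thm}\label{density}
Let $p\ge2$ and $N\ge2$. A planar cone in $\R^N$ that is area minimizing modulo $p$ has density at most $\lfloor N/2\rfloor\lfloor p/2\rfloor$. Equality holds for the sum of $\lfloor N/2\rfloor$ mutually orthogonal planes, each of multiplicity $\lfloor p/2\rfloor$. If $p$ is even, there is no other case of equality.
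\end{thm}

\begin{proof}
The orthogonal sum is $p$-minimizing by Proposition \ref{proj}, applied to the coordinate forms, and Lemma \ref{basic} $3^\circ$.

Let $C$ be any $p$-minimizing planar cone. Write $C=C(\a)$, where $\a$ spans a Hermitian space of complex dimension $n\le\lfloor N/2\rfloor$. We choose disjoint sets of indices $I_1,\dots,I_q$ in turn: $I_j$ indexes a maximal independent subfamily of the vectors not yet used. Suppose that some vector $a_i$ is left at the end. By maximality, it lies in the span of each of these $q$ subfamilies. By \eqref{merge} we can replace each of them with a copy of $a_i$. Then $(q+1)\cur{L_i}$ is $p$-minimizing, which contradicts Lemma \ref{basic} $2^\circ$. So no vector is left, and $k\le nq$.

Now let $p$ be even, and suppose that equality holds. Then $n=\lfloor N/2\rfloor$, and every $I_j$ indexes a basis, however the choices are made. Let $L_i\ne L_l$, and choose $I_1$ so that it contains $i$ and $l$. We replace each of the subfamilies $I_2,\dots,I_q$ with a copy of $a_i$, and find that $q\cur{L_i}+\cur{L_l}$ is $p$-minimizing. By \eqref{perp}, $L_i\perp L_l$. So $C$ is supported on $n$ mutually orthogonal lines. Each has multiplicity at most $q$, and therefore exactly $q$.
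\end{proof}

\subsection{Plane algebraic curves}

\begin{thm}\label{curves}
Let $\Sigma\subset\C^2$ be an algebraic curve of degree $k\ge2$ that meets the line at infinity in $k$ distinct points.

$1^\circ$ If $p\le2k-3$, there is no Hermitian metric for which $\cur\Sigma$ is $p$-minimizing.

$2^\circ$ If $p=2k-2$ or $p=2k-1$, then $\cur\Sigma$ is $p$-minimizing for some Hermitian metrics, but not for all.

$3^\circ$ For the standard metric, the Fermat curve $z^k+w^k=1$ is $p$-minimizing if and only if $p\ge2k-2$.
\end{thm}

\begin{proof}
Let $\ell_1,\dots,\ell_k$ be the lines through the origin that correspond to the points of $\Sigma$ at infinity, and let $C=\sum_i\cur{\ell_i}$. By B\'ezout's theorem, the closure of $\Sigma$ is smooth and transverse to the line at infinity at each of these points. Fix a Hermitian metric, and orthogonal coordinates $(x,y)$ with $\ell_i=\{y=0\}$. The $i$-th end is then given by $y/x=\varphi(1/x)$, with $\varphi$ holomorphic and $\varphi(0)=0$. So $y$ is a bounded holomorphic function of $x$. Thus $\cur\Sigma$ is asymptotic to $C$, and by Proposition \ref{cutoff} it is $p$-minimizing if and only if $C$ is.

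By Proposition \ref{two} and Corollary \ref{exists}, $C$ is $p$-minimizing for some Hermitian metric exactly when $k-1\le q$, that is, when $p\ge2k-2$. This proves $1^\circ$ and the first half of $2^\circ$.

In case $2^\circ$ we have $p/2<k\le p$. Take linear coordinates $(x,y)$ such that $x$ vanishes identically on none of the $\ell_i$, and the metric $|x|^2+\epsilon|y|^2$. For $u=(1,0)$, the left side of \eqref{angle}, summed over all $k$ lines, tends to $k$ as $\epsilon\to0$. So $C$ is not $p$-minimizing for small $\epsilon$.

For the Fermat curve, the lines are the kernels of the forms $f_\theta=(z-\theta w)/\sqrt k$, where $\theta^k=-1$. Each $f_\theta$ has degree $k-1$. Since the $\theta$ sum to zero, $\sum_\theta|f_\theta|^2=|z|^2+|w|^2$. Proposition \ref{proj} therefore applies when $p\ge2k-2$, and $1^\circ$ covers the other values of $p$.
\end{proof}

\begin{thebibliography}{99}

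\bibitem{DHMS} C. De Lellis, J. Hirsch, A. Marchese and S. Stuvard. Regularity of area minimizing currents mod $p$. \emph{Geom. Funct. Anal.} 30 (2020), 1224--1336.

\bibitem{DMS} C. De Lellis, P. Minter and A. Skorobogatova. Fine structure of singularities in area-minimizing currents mod$(q)$. arXiv:2403.15889.

\bibitem{Fe} H. Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{La} G. Lawlor. Pairs of planes which are not size-minimizing. \emph{Indiana Univ. Math. J.} 43 (1994), 651--661.

\bibitem{Liu} Z. Liu. The Hasse principle for geometric variational problems: an illustration via area-minimizing submanifolds. arXiv:2508.21045.

\bibitem{M1} F. Morgan. On the singular structure of two-dimensional area minimizing surfaces in $\R^n$. \emph{Math. Ann.} 261 (1982), 101--110.

\bibitem{M2} F. Morgan. Calibrations modulo $\nu$. \emph{Adv. Math.} 64 (1987), 32--50.

\bibitem{Si} L. Simon. \emph{Lectures on geometric measure theory}. Australian National University, 1983.

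\bibitem{SSS} A. Skorobogatova, L. Spolaor and S. Stuvard. Structure of two-dimensional mod$(q)$ area-minimizing currents near flat singularities: the codimension one case. arXiv:2506.17813.

\bibitem{Ta} J. E. Taylor. Regularity of the singular sets of two-dimensional area-minimizing flat chains modulo 3 in $\R^3$. \emph{Invent. Math.} 22 (1973), 119--159.

\bibitem{Wh} B. White. The structure of minimizing hypersurfaces mod 4. \emph{Invent. Math.} 53 (1979), 45--58.

\end{thebibliography}

\end{document}
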